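\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Extension from fat Sierpi\'nski carpets by a retraction]
{$W^{1,1}$-extension from fat Sierpi\'nski carpets by a retraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia-Bravo and Rajala proved that a fat Sierpi\'nski carpet is a
$W^{1,1}$-extension set exactly when it supports a weak $(1,1)$-Poincar\'e
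inequality, and that a linear extension operator then exists. We give a short
and elementary proof. Functions are extended by composing them with a Sobolev
retraction of the square onto the carpet, built from two explicit radial maps.
The retraction also yields the Poincar\'e inequality of Mackay, Tyson and
Wildrick, so the proof uses no earlier result about carpets.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the extension of $W^{1,1}$-functions from Sierpi\'nski
carpets to the plane. Subsets of $\R^2$ carry the Euclidean distance and the
restriction of the Lebesgue measure $|\cdot|$.

\subsection{Basic notions}

Let $E\subset\R^2$ be closed. As usual for metric measure spaces, and as in
\cite{GR}, the balls of $E$ are required to have positive measure. By
$W^{1,1}(E)$ we mean the Sobolev space defined through upper gradients
\cite{S00}. We call $E$ a \emph{$W^{1,1}$-extension set} if there are a
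constant $C$ and a possibly nonlinear map
$T\colon W^{1,1}(E)\to W^{1,1}(\R^2)$ with
\[
 Tu|_E=u\quad\text{and}\quad
 \|Tu\|_{W^{1,1}(\R^2)}\le C\|u\|_{W^{1,1}(E)}
 \qquad\text{for all }u\in W^{1,1}(E).
\]
The definitions of $W^{1,1}(E)$ and of the weak $(1,1)$-Poincar\'e inequality
are recalled in Section~\ref{sec:prelim}.

\subsection{Motivation}

For $p>1$, a measure density condition and a weak $(1,p)$-Poincar\'e
inequality together imply the $W^{1,p}$-extension property; see
\cite[Proposition 1.1]{GR} and the references there. The proof rests on maximal
functions and breaks down at $p=1$. Garc\'ia-Bravo and Rajala asked whether the
statement survives at this endpoint \cite[Question 1.2]{GR}, and showed that it
does for fat Sierpi\'nski carpets. Our aim is to simplify the proof of their
theorem. We do not address the general question.

\subsection{Fat Sierpi\'nski carpets}

Let $\ba=(a_n)_{n\ge1}$ take values in $\{\frac13,\frac15,\frac17,\dots\}$.
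Starting from $[0,1]^2$, at step $n$ one cuts each remaining square into
$a_n^{-2}$ equal squares and discards the central one. The limit set is the
carpet $\cS_\ba$, which is called \emph{fat} if $a_n\to0$. The following is
\cite[Theorem 1.3]{GR}, stated together with the equivalence of (1) and (2),
which is due to Mackay, Tyson and Wildrick \cite[Theorem 1.5]{MTW}.

\begin{theorem}\label{thm:main}
For a fat Sierpi\'nski carpet $\cS_\ba$ of positive area, the following are
equivalent.
\begin{enumerate}
\item $\ba\in\ell^1$.
\item $\cS_\ba$ supports a weak $(1,1)$-Poincar\'e inequality.
\item $\cS_\ba$ is a $W^{1,1}$-extension set.
\item There is a bounded linear extension operator
      $W^{1,1}(\cS_\ba)\to W^{1,1}(\R^2)$.
\end{enumerate}
\end{theorem}

Positivity of the area is just the standing requirement on balls, without which
(2) has no meaning. Fat carpets of zero area can be given their natural measure
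instead, and the theorem stays true; see Remark~\ref{rem:null}.

A single hole is easily filled using the values of $u$ in a collar around it.
The difficulty is that collars of different generations overlap without bound.
In \cite{GR} this is overcome by deleting from each collar all the collars of
later generations. The resulting auxiliary carpets are shown to be Ahlfors
regular and, by a theorem of Eriksson-Bique and Gong \cite{EG22}, to satisfy a
Poincar\'e inequality. Lipschitz functions are then extended by means of
Whitney coverings and chains of balls, and one concludes by density. The
converse goes through the theory of $BV$-extension sets.

\subsection{Extension by a retraction}

None of these tools is needed here. On the unit square our extension is
$u\circ\pi$, for a fixed map $\pi\colon[0,1]^2\to\cS_\ba$ which is the identity
on $\cS_\ba$ and is discontinuous at no more than countably many points. It
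reflects each hole onto its collar, and then pushes the image radially out of
the collars of each later generation in turn. For a suitable matrix norm, the
reflection costs a factor $3$ in the $W^{1,1}$-estimate and the $n$-th push
costs a factor $(1-2a_n)^{-1}$. The product of these factors is finite exactly
when $\ba\in\ell^1$.

Several ingredients come from earlier work. The principle that a hole should
avoid the collars of smaller holes is from \cite{GR}, and so are the test sets
used when $\ba\notin\ell^1$. Deforming around obstacles one generation at a
time, at a small multiplicative cost, is how curve families are constructed in
\cite{MTW} for $p>1$. Extension by reflection is classical, as is the condition
$|DF|\le C|\det DF|$ for composition with $F$ to be bounded on $W^{1,1}$; see
\cite{KZ} for the history of both. Radial maps with a point singularity are a
standard device in the theory of Sobolev mappings.

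\subsection{Outline of the paper}

Section~\ref{sec:prelim} lists the textbook facts that we use. In
Section~\ref{sec:retraction} we construct $\pi$ and the extension. In
Section~\ref{sec:equivalence} we deduce the Poincar\'e inequality and complete
the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

All squares, rectangles and lines are parallel to the axes. If $U$ is a square
or a ball, $\lambda U$ is its concentric dilate. The mean of $u$ over $A$ is
$u_A=\fint_Au$. The letter $C$ denotes constants that depend at most on $\ba$
and, when one is given, on the extension operator.

We put $|x|_\infty=\max\{|x_1|,|x_2|\}$ and, for a $2\times2$ matrix
$M=(m_{ij})$,
\[
 \|M\|=\max_{j=1,2}\big(|m_{1j}|+|m_{2j}|\big),\qquad [M]=\max\{1,\|M\|\}.
\]
Since $\|\cdot\|$ is the operator norm on $(\R^2,\ell^1)$, we have
$[MN]\le[M][N]$. Each column of $M$ has Euclidean length at most $[M]$.

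\subsection{Sobolev functions}

A Borel function $\rho\colon E\to[0,\infty]$ is an \emph{upper gradient} of
$u\colon E\to\R$ if
\begin{equation}\label{eq:ug}
 |u(\gamma(t_1))-u(\gamma(t_0))|\le\int_{t_0}^{t_1}\rho(\gamma(t))\,|\gamma'(t)|\,dt
\end{equation}
for every absolutely continuous curve $\gamma\colon[t_0,t_1]\to E$. The norm of
$W^{1,1}(E)$ is $\|u\|_{L^1(E)}+\inf_\rho\|\rho\|_{L^1(E)}$; allowing $1$-weak
upper gradients does not change the infimum. Two functions of finite norm that
agree almost everywhere define the same element, and for $E=\R^2$ one recovers
the classical space \cite[Chapters 6 and 7]{HKST}. Hence the identity $Tu|_E=u$
only has to be checked almost everywhere.

We use three classical facts; see \cite[Chapter 4]{EvGa}. An integrable
function on an open rectangle belongs to $W^{1,1}$ if it is absolutely
continuous on almost every line and its partial derivatives are integrable.
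There is a bounded linear extension operator
$T_0\colon W^{1,1}((0,1)^2)\to W^{1,1}(\R^2)$. Finally,
\begin{equation}\label{eq:sobolev}
 \|v\|_{L^2(\R^2)}\le C\|v\|_{W^{1,1}(\R^2)}.
\end{equation}

\subsection{Poincar\'e inequality}

A carpet $\cS$ supports a \emph{weak $(1,1)$-Poincar\'e inequality} if there
are $C,\lambda\ge1$ such that
\begin{equation}\label{eq:PI}
 \fint_{B\cap\cS}|u-u_{B\cap\cS}|\le Cr\fint_{\lambda B\cap\cS}\rho
\end{equation}
whenever $B=B(x,r)$ with $x\in\cS$ and $0<r\le2$, and $u$ is an integrable
function on $\lambda B\cap\cS$ with an integrable upper gradient $\rho$. Larger
radii give no new balls in $\cS$. As $\cS$ is connected, one may equally write
$\diam(B\cap\cS)$ in place of $r$.

An affine change of variables in the classical Poincar\'e inequality on the
unit square shows that, for every open rectangle $V$ and $v\in W^{1,1}(V)$,
\begin{equation}\label{eq:rectangle}
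 \int_V|v-v_V|\le C\diam(V)\int_V|\nabla v|
\end{equation}
with an absolute constant $C$.

\section{Fat Sierpi\'nski carpets and Sobolev retractions}\label{sec:retraction}

Put $s_0=1$ and $s_n=a_1\cdots a_n$. Let $\cT_n$ be the family of closed squares
of side $s_n$ that remain after step $n$. We call them \emph{cells} and denote
their union by $\cS_n$. Thus $\cS_0=[0,1]^2$ and
$\cS=\cS_\ba=\bigcap_n\cS_n$. The boundary of every cell lies in $\cS$.

In coordinates centered at a cell of $\cT_{n-1}$, its \emph{hole} is
$\{|x|_\infty<s_n/2\}$ and its \emph{collar} is
$\{s_n/2\le|x|_\infty\le s_n\}$. The collar lies in the interior of the cell,
because $a_n\le1/3$. Let $H_n=\cS_{n-1}\setminus\cS_n$ be the union of these
holes and let $A_n\subset\cS_n$ be the union of these collars. Finally, set
\[
 K_n=3\prod_{j=1}^n(1-2a_j)^{-1},\qquad K=\lim_{n\to\infty}K_n .
\]
If $\ba\in\ell^1$, then $K<\infty$. This section is devoted to the following
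result.

\begin{theorem}\label{thm:retraction}
Let $\ba\in\ell^1$. There is a Borel map $\pi\colon\cS_0\to\cS$ which is the
identity on $\cS$, is absolutely continuous on almost every line, and satisfies
\begin{equation}\label{eq:retraction}
 \int_{\cS_0}(g\circ\pi)\,[D\pi]\le(1+K)\int_\cS g
 \qquad\text{for every Borel function }g\ge0.
\end{equation}
\end{theorem}

The proof takes two lemmas, the first of which deals with a single generation.
Define the \emph{push} $\Phi_n\colon\cS_{n-1}\to\cS_n$ and the
\emph{reflection} $\Psi_n\colon\overline{H_n}\to A_n$, in coordinates centered
at each cell of $\cT_{n-1}$, by
\[
 \Phi_n(x)=s_n\frac{x}{|x|_\infty}+(1-2a_n)x,
 \qquad
 \Psi_n(x)=s_n\frac{x}{|x|_\infty}-x .
\]
At the center we read $x/|x|_\infty$ as $(1,0)$. Both maps preserve rays and act
affinely on the radius $|x|_\infty$. The push takes the radii $(0,s_{n-1}/2]$
onto $(s_n,s_{n-1}/2]$ and fixes the boundary of the cell pointwise. The
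reflection takes $(0,s_n/2]$ onto $[s_n/2,s_n)$ and fixes the boundary of the
hole pointwise. Both maps are injective, locally Lipschitz away from the
centers, and smooth away from the sides and diagonals of the squares. Neither
moves a point by more than $s_n$ in the norm $|\cdot|_\infty$.

\begin{lemma}\label{lem:one}
For every $n\ge1$ and every Borel function $g\ge0$,
\begin{equation}\label{eq:one}
 \int_{\cS_{n-1}}(g\circ\Phi_n)[D\Phi_n]\le\frac1{1-2a_n}\int_{\cS_n\setminus A_n}g,
 \qquad
 \int_{H_n}(g\circ\Psi_n)[D\Psi_n]\le3\int_{A_n}g .
\end{equation}
Moreover,
\begin{equation}\label{eq:close}
 \int_{\cS_{n-1}}\|D\Phi_n-I\|\le6a_n,
 \qquad
 \int_{H_n}\|D\Psi_n-I\|\le6a_n .
\end{equation}
\end{lemma}

\begin{proof}
Work in one cell and write $r=|x|_\infty$. Both maps have the form
$F(x)=\beta x$ with $\beta=\alpha+s_n/r$, where $\alpha=1-2a_n$ for $\Phi_n$
and $\alpha=-1$ for $\Psi_n$. In both cases $\beta\ge1$ on the domain of $F$.
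The symmetries of the square commute with $F$ and preserve $\|\cdot\|$, so it
suffices to compute in the sector $x_1>|x_2|$. There
\[
 DF=\alpha I+\frac{s_n}{r}\begin{pmatrix}0&0\\-x_2/x_1&1\end{pmatrix},
\]
and the last matrix has norm $1$. Hence $\det DF=\alpha\beta$ and
$[DF]\le|\alpha|+s_n/r$, that is,
\[
 [D\Phi_n]\le\beta=\frac{|\det D\Phi_n|}{1-2a_n},
 \qquad
 [D\Psi_n]\le\beta+2\le3\,|\det D\Psi_n| .
\]
A change of variables gives \eqref{eq:one}.

The formula for $DF$ also shows that $\|D\Phi_n-I\|\le2a_n+s_n/r$. The mean of
$1/r$ over the cell is $4/s_{n-1}$, and the first bound in \eqref{eq:close}
follows. For the second, use $\|D\Psi_n-I\|\le2[D\Psi_n]$, then \eqref{eq:one}
with $g=1$, and finally $|A_n|\le3a_n^2\le a_n$.
\end{proof}

Now define $\pi_n\colon\cS_0\to\cS_n$ by $\pi_0=\mathrm{id}$ and
\[
 \pi_n=\begin{cases}
 \mathrm{id}&\text{on }\cS_n,\\
 \Psi_n&\text{on }H_n,\\
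 \Phi_n\circ\pi_{n-1}&\text{on }\cS_0\setminus\cS_{n-1}.
 \end{cases}
\]
On $H_k$, $k\le n$, this means
$\pi_n=\Phi_n\circ\dots\circ\Phi_{k+1}\circ\Psi_k$. Each factor is injective
and locally Lipschitz off a finite set. Each factor also fixes $\partial H_k$
pointwise, since $\partial H_k$ consists of sides of cells of $\cT_j$ for every
$j\ge k$. So the finitely many pieces of $\pi_n$ fit together, and $\pi_n$ is
locally Lipschitz on $\cS_0$ off a finite set.

The point of the next lemma is that the two estimates in \eqref{eq:one} use
disjoint parts of $\cS_n$, so their constants do not add up.

\begin{lemma}\label{lem:induction}
For every $n\ge0$ and every Borel function $g\ge0$,
\begin{equation}\label{eq:induction}
 \int_{\cS_0\setminus\cS_n}(g\circ\pi_n)[D\pi_n]\le K_n\int_{\cS_n}g .
\end{equation}
\end{lemma}

\begin{proof}
For $n=0$ there is nothing to prove. Assume the claim for $n-1$. Since
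$[\,\cdot\,]\ge1$, preimages of null sets under $\pi_{n-1}$ are then null, and
therefore
\begin{equation}\label{eq:chain}
 D\pi_n=(D\Phi_n\circ\pi_{n-1})\,D\pi_{n-1}
 \qquad\text{almost everywhere on }\cS_0\setminus\cS_{n-1}.
\end{equation}
Apply the induction hypothesis to the function $(g\circ\Phi_n)[D\Phi_n]$, and
then use \eqref{eq:one}:
\begin{align*}
 \int_{\cS_0\setminus\cS_n}(g\circ\pi_n)[D\pi_n]
 &\le K_{n-1}\int_{\cS_{n-1}}(g\circ\Phi_n)[D\Phi_n]
      +\int_{H_n}(g\circ\Psi_n)[D\Psi_n]\\
 &\le K_n\int_{\cS_n\setminus A_n}g+3\int_{A_n}g
 \;\le\; K_n\int_{\cS_n}g .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:retraction}]
We have $|\pi_n-\pi_{n-1}|_\infty\le s_n\le3^{-n}$ everywhere. Thus $\pi_n$
converges uniformly to a Borel map $\pi$, which takes values in
$\bigcap_n\cS_n=\cS$ and is the identity on $\cS$. By \eqref{eq:chain},
Lemma~\ref{lem:induction} for $\pi_{n-1}$ with $g=\|D\Phi_n-I\|$, and
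\eqref{eq:close},
\[
 \int_{\cS_0}\|D\pi_n-D\pi_{n-1}\|
 \le\int_{H_n}\|D\Psi_n-I\|+K\int_{\cS_{n-1}}\|D\Phi_n-I\|
 \le6(1+K)a_n .
\]
The right-hand side is summable. By Fubini's theorem, on almost every line all
the $\pi_n$ are Lipschitz and their derivatives along the line converge in
$L^1$. Hence $\pi$ is absolutely continuous on these lines, and
$D\pi_n\to D\pi$ in $L^1(\cS_0)$.

As $\pi_n$ is the identity on $\cS_n$, Lemma~\ref{lem:induction} gives
$\int_{\cS_0}(g\circ\pi_n)[D\pi_n]\le(1+K)\int_{\cS_n}g$. Letting $n\to\infty$,
we obtain \eqref{eq:retraction} for all continuous $g\ge0$ on $\cS_0$. Both
sides of \eqref{eq:retraction} are integrals of $g$ against finite Borel
measures on $\cS_0$, so by regularity it holds for all Borel $g\ge0$.
\end{proof}

\begin{corollary}\label{cor:composition}
Let $\ba\in\ell^1$, and let $u\in L^1(\cS)$ have an upper gradient
$\rho\in L^1(\cS)$. Then $v=u\circ\pi$ equals $u$ on $\cS$, is absolutely
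continuous on the intersection of $\cS_0$ with almost every line, and satisfies
\[
 \int_{\cS_0}|v|\le(1+K)\int_\cS|u|,
 \qquad
 \int_{\cS_0}|\partial_iv|\le(1+K)\int_\cS\rho\quad(i=1,2).
\]
In particular $v\in W^{1,1}((0,1)^2)$.
\end{corollary}

\begin{proof}
By \eqref{eq:retraction}, preimages of null sets under $\pi$ are null. So $v$
is measurable, and the first bound is \eqref{eq:retraction} for a Borel
representative of $|u|$. On almost every line, $\pi$ is an absolutely
continuous curve in $\cS$ of speed at most $[D\pi]$, and the function
$(\rho\circ\pi)[D\pi]$ is integrable. Applying \eqref{eq:ug} to the subcurves,
we see that $v$ is absolutely continuous on such a line, with derivative at
most $(\rho\circ\pi)[D\pi]$ in absolute value. Now take $g=\rho$ in
\eqref{eq:retraction}.
\end{proof}

\section{Equivalence of the extension property and the Poincar\'e inequality}
\label{sec:equivalence}

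The next proposition is the hard half of \cite[Theorem 1.5]{MTW}; another proof
is in \cite{EG22}. A reader content to quote it, as is done in \cite{GR}, may
go straight to the proof of Theorem~\ref{thm:main}. We show that it follows
from Corollary~\ref{cor:composition}.

\begin{proposition}\label{prop:PI}
If $\ba\in\ell^1$, then $\cS$ supports a weak $(1,1)$-Poincar\'e inequality.
\end{proposition}

\begin{proof}
Let $B=B(x,r)$, $u$ and $\rho$ be as in \eqref{eq:PI}, with $\lambda=30$. Let
$U$ be the closed square with center $x$ and side $2r$, and let $k\ge0$ be the
least integer with $s_k\le18r$.

We first fill the holes of generations after $k$. Every $Q\in\cT_k$ that meets
$3U$ lies in $30B$, and $Q\cap\cS$ is a scaled copy of the carpet of
$(a_{k+1},a_{k+2},\dots)$, whose constant $K$ is no larger than that of $\ba$.
Apply Corollary~\ref{cor:composition} in each such $Q$; the gradient bound is
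scale invariant. The extensions equal $u$ on the boundaries of the cells, so
together they form a function $v$ on $3U\cap\cS_k$ which equals $u$ on
$3U\cap\cS$, is of class $W^{1,1}$ in every rectangle in its domain, and
satisfies
\[
 J:=\int_{3U\cap\cS_k}|\nabla v|\le C\int_{30B\cap\cS}\rho .
\]

We claim that there is $c\in\R$ with
\begin{equation}\label{eq:claim}
 \int_{U\cap\cS_k}|v-c|\le CrJ .
\end{equation}
If $3U$ meets no hole of $\cS_k$, apply \eqref{eq:rectangle} to $U\cap\cS_0$.
Otherwise $k\ge1$ and $3U$ meets a hole $R$ of $\cS_k$. Distinct components of
$\R^2\setminus\cS_k$ have $|\cdot|_\infty$-distance at least $s_{k-1}/3>6r$, so
$3U\setminus R\subset\cS_k$. The complement of $R$ is a union of four closed
half-planes. Intersecting with $3U$ those that meet $U$, we get at most four
rectangles in $\cS_k$ which cover $U\setminus R$. Two rectangles coming from
perpendicular half-planes share a square of side $2r$, so by
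\eqref{eq:rectangle} the means of $v$ over them differ by at most $CJ/r$. If two
opposite half-planes meet $U$, then $R$ has side at most $2r$, and so one of the
other two meets $U$ as well. Hence all the means are within $CJ/r$ of each
other, and \eqref{eq:rectangle} gives \eqref{eq:claim} with $c$ any one of them.
Consequently
\[
 \int_{B\cap\cS}|u-u_{B\cap\cS}|\le2\int_{B\cap\cS}|u-c|
 \le Cr\int_{30B\cap\cS}\rho .
\]

To pass to averages it suffices to know that $|B\cap\cS|\ge r^2/C$. Choose
$j\ge1$ with $s_j<r/3\le s_{j-1}$ and let $m=\lceil r/(3s_j)\rceil$, so that
$2\le m\le1/a_j$. In a cell of $\cT_{j-1}$ containing $x$, take a block of
$m\times m$ subsquares of side $s_j$ that contains $x$. Its side is less than
$2r/3$, so it lies in $B$. All its subsquares but at most one are cells, and
every cell $Q$ satisfies $|Q\cap\cS|\ge|\cS|\,|Q|$, where
$|\cS|=\prod_n(1-a_n^2)>0$. Thus
$|B\cap\cS|\ge|\cS|(m^2-1)s_j^2\ge|\cS|\,r^2/12$.
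\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (1). By Corollary~\ref{cor:composition},
\[
 Tu=T_0(u\circ\pi)
\]
is a bounded linear extension operator. This gives (4), and hence (3), while
(2) is Proposition~\ref{prop:PI}.

It remains to show that (2) and (3) both fail when $\ba\notin\ell^1$. Fix
$k\ge0$ and let $F_k=\cS\cap\{x_1<s_k/2\}$. Then $0<|F_k|\le s_k/2$, because
$F_k$ contains $\cS\cap[0,s_{k+1}]^2$. For $n>k$, let $u_n$ equal $1$ to the
left of the strip $\Sigma_n=\{|x_1-s_k/2|\le s_n/2\}$, equal $0$ to its right,
and interpolate affinely across it. Then $\rho_n=s_n^{-1}\chi_{\Sigma_n}$ is an
upper gradient of $u_n$, and $u_n\to\chi_{F_k}$ boundedly and almost everywhere
on $\cS$.

The line $\{x_1=s_k/2\}$ bisects at most $1/s_k$ cells of $\cT_k$. For $j>k$,
within each cell of $\cT_{j-1}$ that it bisects, it meets exactly $a_j^{-1}-1$
cells of $\cT_j$, and bisects them. So, up to the two edges of the strip,
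$\cS\cap\Sigma_n$ is covered by at most $s_n^{-1}\prod_{j=k+1}^n(1-a_j)$ cells
of $\cT_n$. Therefore
\begin{equation}\label{eq:cut}
 \int_\cS\rho_n\le\prod_{j=k+1}^n(1-a_j)\longrightarrow0
 \qquad\text{as }n\to\infty .
\end{equation}

If (2) held, then \eqref{eq:PI} with $r=2$ and \eqref{eq:cut} with $k=0$ would
force $\chi_{F_0}$ to be constant almost everywhere on $\cS$. But
$|F_0|=|\cS|/2$. If (3) held, then \eqref{eq:sobolev} would give
$\|u_n\|_{L^2(\cS)}\le C\int_\cS(u_n+\rho_n)$ with $C$ independent of $n$ and
$k$. In the limit $n\to\infty$ this reads $|F_k|^{1/2}\le C|F_k|$, which is
false for large $k$.
\end{proof}

\begin{remark}\label{rem:null}
Let $\cS$ be a fat carpet of zero area, so that (1) fails. Equip it with the
natural probability measure $\mu$ of \cite{MTW}, which gives mass
$s_n^2/|\cS_n|$ to each cell of $\cT_n$. Then (2)--(4) fail too, by the same
argument. Indeed, $\mu(B(x,r))\le Cr^{3/2}$ by
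\cite[Proposition 3.1(iii)]{MTW}. Hence lines are $\mu$-null, and
\eqref{eq:sobolev} can be replaced by the trace inequality
$\|v\|_{L^{3/2}(\mu)}\le C\|v\|_{W^{1,1}(\R^2)}$, which holds for
quasicontinuous representatives under this growth condition
\cite[Section 1.4]{Mazya}. The count of cells above gives
\[
 \int\rho_n\,d\mu\le\frac1{|\cS_k|}\prod_{j=k+1}^n\frac1{1+a_j}\longrightarrow0,
 \qquad
 0<\mu(F_k)\le\frac{s_k}{|\cS_k|}\le\Big(\frac38\Big)^k .
\]
So (2) contradicts $\mu(F_0)=1/2$, and (3) leads to the impossible bound
$\mu(F_k)^{2/3}\le C\mu(F_k)$ for all $k$.
\end{remark}

\end{document}
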